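\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hspace*{\fill}q.e.d.}
\newenvironment{proof}{\par\noindent{\em Proof:} }{\qed\par\medskip}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}

\begin{document}
\title{Elementary eigenfunctions for analytic\\ expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Keller and Rugh found a real-analytic expanding circle map whose
  Perron-Frobenius operator has an eigenvalue other than one beyond its
  essential spectral radius on $C^1$. We prove their theorem by adding up the
  roots of a polynomial. A second argument, which needs only the implicit
  function theorem, gives examples of degree two with derivative arbitrarily
  close to $2$ and an eigenvalue arbitrarily close to the unit circle.
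\end{abstract}

\section{Introduction}
\label{sec:intro}

To a smooth map $T$ of $S^1=\rz/\zz$ with $\min T'>1$ one attaches the
Perron-Frobenius operator
\begin{equation}
  Pf(x)=\sum_{y:\,Ty=x}\frac{f(y)}{T'(y)},\qquad x\in S^1 .
\end{equation}
Its essential spectral radius on $C^1(S^1)$ obeys the classical bound
\begin{equation}\label{eq:ess}
  r_{\rm ess}\leq\frac1{\min T'} ,
\end{equation}
see \cite{CI} or \cite[Th.~2.5]{Ba}. The number one is always an eigenvalue.
Can there be another eigenvalue of modulus larger than $r_{\rm ess}$? Keller
and Rugh \cite{KR} showed that there can. Their result is the first paragraph of
the following theorem, and the second paragraph is the example by which we
prove it.

\begin{theo}\label{theo:main}
  There is a real-analytic map $T:S^1\to S^1$ with $T'>3/2$ such that $P$ has an
  eigenvalue of modulus larger than $0.75$ with a real-analytic eigenfunction.
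  This eigenvalue lies beyond the essential spectral radius of $P$ on
  $C^1(S^1)$, which is at most $2/3$.

  Indeed, the map
  \begin{equation}\label{eq:T}
    Tx=6x-\frac1\pi\arctan\frac{4\sin10\pi x}{5+4\cos10\pi x}\mod1
  \end{equation}
  has $T'\geq14/9$, and $\cos2\pi x$ is an eigenfunction with eigenvalue $4/5$.
\end{theo}

The proof in \cite{KR} smooths a piecewise linear Markov map. It relies on
uniform Lasota-Yorke inequalities, on the spectral stability theorem of
\cite{KL}, and on a passage from functions of bounded variation to holomorphic
functions.

A shorter route goes through Blaschke products. Slipantschuk, Bandtlow and Just
\cite{SBJ} computed the spectrum of $P$ on holomorphic functions for the maps
$z\mapsto z(\lambda-z)/(1-\bar\lambda z)$. These have second eigenvalue of
modulus $|\lambda|$ and least derivative $2/(1+|\lambda|)$, so they do not meet
the bounds of Theorem~\ref{theo:main}. The same authors \cite{BJS} then treated
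all expanding finite Blaschke products, using Hardy spaces on annuli and the
spectral theory of composition operators; a proof by traces and determinants is
in \cite{BN}. The map (\ref{eq:T}) is a Blaschke product, so its eigenvalue
$4/5$ can also be read off from \cite{BJS}. That $z$ is an eigenfunction for a
Blaschke product fixing the origin is moreover familiar from the theory of
Aleksandrov-Clark measures, cf.\ \cite{CMR}. What we offer here is a choice of
map and a verification which make all of this theory unnecessary. The whole proof
is in section~\ref{sec:proof1}. It involves no function space, no estimate of an
operator and no contour integral, and (\ref{eq:ess}) enters only in the final
comparison with $r_{\rm ess}$.

Theorem~\ref{theo:main} does not restrict the degree, but the example in
\cite{KR} has the further merit of being homotopic to $2x\bmod1$. This too can
be had by elementary means, and with better constants.

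\begin{theo}\label{theo:two}
  Let $\lambda$ be real with $1/2<|\lambda|<1$, and let $\epsilon>0$. There is a
  real-analytic map $T:S^1\to S^1$ of degree two with $|T'-2|<\epsilon$ such that
  $\lambda$ is an eigenvalue of $P$ with a trigonometric polynomial as
  eigenfunction.
\end{theo}

The choice $\lambda=4/5$, $\epsilon=1/2$ gives a second, independent proof of the
theorem of Keller and Rugh. We have not found Theorem~\ref{theo:two} in the
literature. As in \cite{KR}, we start from a non-smooth example and then smooth
it. Here, however, it is the eigenfunction that is smoothed. We take a
Weierstrass function which is an eigenfunction for the doubling map
(section~\ref{sec:weier}), truncate its series, and move the preimages so that
the eigenvalue equation holds again (section~\ref{sec:proof2}). This last step
amounts to solving one scalar equation.

Both proofs use an idea from the introduction of \cite{SBJ}: prescribe the
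eigenfunction, integrate the eigenvalue equation, and regard the result as a
condition on the inverse branches. That paper solves this condition for two
branches and a pure cosine. Related in spirit to section~\ref{sec:proof2} is the
work of J\'ez\'equel \cite{Je}, who uses Nash-Moser theory to prescribe small
variations of an existing simple eigenvalue and of its smooth eigenfunction.

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof1}

Put $a=4/5$, $e(x)=\exp(2\pi ix)$, $z=e(x)$ and $q=1+az^5$. Since
${\rm Re}\,q>0$, the map (\ref{eq:T}) has the real-analytic lift
$6x-\frac1\pi\arg q$. It therefore has degree six, and
\begin{equation}\label{eq:B}
  e(Tx)=z^6\,\frac{\bar q}{q}=\frac{z^6+az}{1+az^5}\ .
\end{equation}
From $dq/dx=10\pi i(q-1)$, $2\,{\rm Re}\,q=|q|^2+1-a^2$ and $|q|\leq1+a$ we get
\[
  T'(x)=6-10\,{\rm Re}\,\frac{q-1}{q}
       =1+5\,\frac{1-a^2}{|q|^2}
       \geq1+5\,\frac{1-a}{1+a}=\frac{14}9>\frac32\ .
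\]

Thus each $x$ has six distinct preimages $y_1(x),\dots,y_6(x)$, which locally
are smooth functions of $x$ with $y_j'=1/T'(y_j)$. By (\ref{eq:B}) the numbers
$e(y_j(x))$ are the six roots of the polynomial
\[
  Z^6-a\,e(x)\,Z^5+aZ-e(x) .
\]
The coefficient of $Z^5$ gives their sum:
\[
  \sum_{j=1}^6e(y_j(x))=a\,e(x) .
\]
Differentiating in $x$ and dividing by $2\pi i$ we obtain
\[
  \sum_{j=1}^6\frac{e(y_j(x))}{T'(y_j(x))}=a\,e(x) ,
\]
which says that $Pe=ae$. Taking real parts, $\cos2\pi x$ is an eigenfunction with
eigenvalue $4/5>0.75$. Finally $r_{\rm ess}\leq9/14<2/3$ by (\ref{eq:ess}).
\qed

\section{An eigenfunction for the doubling map}
\label{sec:weier}

The remaining two sections serve only to prove Theorem~\ref{theo:two}. Fix a real
$\lambda$ with $1/2<|\lambda|<1$ and set
\[
  f(y)=\sum_{k=0}^\infty\lambda^k\cos(2\pi2^ky),\qquad
  F(y)=\sum_{k=0}^\infty\frac{\lambda^k}{2\pi2^k}\sin(2\pi2^ky) .
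\]
Both series converge uniformly, so $F$ is a $C^1$ function of period one with
$F'=f$. Splitting off the terms with $k=0$ we find
\begin{equation}\label{eq:split}
  f(y)=\cos2\pi y+\lambda f(2y),\qquad
  F(y)=\frac{\sin2\pi y}{2\pi}+\frac\lambda2F(2y) ,
\end{equation}
and hence
\begin{equation}\label{eq:F}
  F(y)+F(y+\tfrac12)=\lambda F(2y) .
\end{equation}
This is the integrated form of the well-known fact that $f$ is a continuous
eigenfunction for $2x\bmod1$ with eigenvalue $\lambda$. The next lemma gives a
direction in which to move the two points $y$ and $y+\frac12$ so that the left
side of (\ref{eq:F}) increases.

\begin{lemma}\label{lemma:p}
  For small $\eta>0$ the function $p(y)=\eta+\cos2\pi y$ satisfies
  \[
    p(y)f(y)+p(y+\tfrac12)f(y+\tfrac12)>0\qquad\mbox{for all }y\in S^1 .
  \]
\end{lemma}
\begin{proof}
  By (\ref{eq:split}) the left side equals
  $2\cos^2(2\pi y)+2\eta\lambda f(2y)$. At the two zeros $y=\frac14,\frac34$ of
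  the cosine we have
  \[
    \lambda f(2y)=\lambda f(\tfrac12)
    =\lambda\Big(-1+\frac\lambda{1-\lambda}\Big)
    =\frac{\lambda(2\lambda-1)}{1-\lambda}>0 .
  \]
  So the second term is positive on an open neighbourhood of these points, for
  every $\eta>0$. Outside this neighbourhood the first term has a positive lower
  bound, and it dominates the second if $\eta$ is small.
\end{proof}

\section{Proof of Theorem~\ref{theo:two}}
\label{sec:proof2}

Fix $p$ as in Lemma~\ref{lemma:p}. Let $F_n$ and $f_n=F_n'$ be the sums of the
terms with $k\leq n$ in the series for $F$ and $f$. For $(y,t)\in\rz^2$ define
\[
  H_n(y,t)=F_n\big(y+t\,p(y)\big)
          +F_n\big(y+\tfrac12+t\,p(y+\tfrac12)\big)-\lambda F_n(2y) ,
\]
and define $H$ in the same way with $F$ in place of $F_n$. All these functions
have period $\frac12$ in $y$. Each $H_n$ is real-analytic and $H$ is $C^1$.
Since $F_n\to F$ and $f_n\to f$ uniformly, $H_n$ and its first derivatives
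converge to those of $H$, uniformly for bounded $t$.

\begin{lemma}\label{lemma:t}
  For large $n$ there is a real-analytic function $t_n:\rz\to\rz$ of period
  $\frac12$ with $H_n(y,t_n(y))=0$ for all $y$. Both $t_n$ and $t_n'$ tend to
  zero uniformly as $n\to\infty$.
\end{lemma}
\begin{proof}
  We have $H(y,0)=0$ by (\ref{eq:F}) and $\partial_tH(y,0)>0$ by
  Lemma~\ref{lemma:p}. By continuity and periodicity there are $c,\delta>0$ with
  $\partial_tH\geq2c$ on the strip $|t|\leq\delta$. Put
  $r_n=\sup_y|H_n(y,0)|$, so that $r_n\to0$. For large $n$ we have
  $\partial_tH_n\geq c$ on the strip and $r_n<c\delta$. Then $H_n(y,\cdot)$ has
  exactly one zero $t_n(y)$ in $(-\delta,\delta)$, and $|t_n|\leq r_n/c\to0$. By
  uniqueness $t_n$ has period $\frac12$. By the implicit function theorem it is
  real-analytic, and
  \[
    |t_n'(y)|\leq c^{-1}\,|\partial_yH_n(y,t_n(y))| .
  \]
  The right side tends to zero uniformly, because $\partial_yH_n\to\partial_yH$
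  uniformly on the strip, while $\partial_yH$ is uniformly continuous there and
  vanishes for $t=0$.
\end{proof}

Now put $h(y)=y+t_n(y)p(y)$. Then $h(y+1)=h(y)+1$, and $h'\to1$ uniformly as
$n\to\infty$. For large $n$ the map $h$ is therefore a real-analytic
diffeomorphism of the circle, and
\[
  Tx=2h^{-1}(x)\mod1
\]
is a real-analytic map of degree two with $|T'-2|<\epsilon$. The preimages of the
point $2y$ under $T$ are $h(y)$ and $h(y+\frac12)$, where $T'$ takes the values
$2/h'(y)$ and $2/h'(y+\frac12)$. As $t_n$ has period $\frac12$, the equation
$H_n(y,t_n(y))=0$ reads
\[
  F_n(h(y))+F_n(h(y+\tfrac12))=\lambda F_n(2y) .
\]
Differentiating and dividing by two we arrive at
\[
  Pf_n(2y)=\frac{h'(y)}2\,f_n(h(y))+\frac{h'(y+\frac12)}2\,f_n(h(y+\tfrac12))
  =\lambda f_n(2y) .
\]
So the non-zero trigonometric polynomial $f_n$ is an eigenfunction of $P$ with
eigenvalue $\lambda$.
\qed

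\end{document}
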